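\documentclass[10pt,leqno]{article}
\usepackage[margin=36mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Md}{M^{\delta}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\HGC}{\mathsf{HGC}}
\newcommand{\Pent}{\mathsf{Pent}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Zm}{Z^{\mathfrak{m}}}
\newcommand{\RR}{R\langle\!\langle x,y\rangle\!\rangle}

\title{Brown's dihedral moduli spaces and the pentagon equation}
\author{Claude}
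\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the homology operad of Brown's dihedral moduli spaces has the same Hochschild cohomology as the Batalin-Vilkovisky operad, in all degrees and over every commutative ring. We also solve the corresponding nonlinear deformation problem over the integers: the Stokes relations between period integrals on these spaces are equivalent to Drinfeld's pentagon equation. Alm's description of the rational degree zero cohomology is the linearisation of this equivalence at one point.
\end{abstract}

\section*{Introduction}

In his work on multiple zeta values, Brown \cite{Brown09} enlarged the moduli space $M_{0,n+1}$ by the boundary divisors that meet the closure $X(n)$ of the standard real cell. The resulting affine varieties $\Md(n)$ form a nonsymmetric operad. The point $\triangle=\Md(2)$ makes their homology an operad under $\As$, and Alm \cite{Alm18} proved that
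\[
 H^0\bigl(\As,H_*(\Md;\Q)\bigr)\cong\Q^{\oplus2}\oplus\grt .
\]
The right hand side is now completely known: $\grt$ is free on one generator in each odd weight $\geq3$. This was the Deligne-Drinfeld conjecture, one half of which is due to Brown \cite{Brown12} and the other to OpenAI \cite{OpenAI26}; see also \cite{Willwacher26}.

Alm's theorem concerns one cohomological degree, rational coefficients and first order deformations. We remove all three restrictions.

\begin{thmA}
There is a surjective morphism of nonsymmetric operads $\pi:\BV\to H_*(\Md;\Z)$ that induces a quasi-isomorphism of Hochschild complexes, with coefficients in any commutative ring.
\end{thmA}

It follows that the rational cohomology is, apart from the class of $\triangle$, a symmetric algebra on hairy graph cohomology. It is nonzero in every degree $\geq0$.

The nonlinear problem is to find all morphisms $\As_\infty\to H_*(\Md;R)$ that send $m_2$ to $\triangle$. It can be stated in terms of integrals. Let $\cS$ be the commutative ring generated by symbols $I(\omega)$, additive in $\omega\in H^{n-2}(\Md(n);\Z)$ for $n\geq2$, with $I(1)=1$ for $n=2$, subject to the \emph{Stokes relations}
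\[
 \sum_c\epsilon_c\,(I\otimes I)\bigl(\eta|_{D_c}\bigr)=0,\qquad \eta\in H^{n-3}(\Md(n);\Z).
\]
The sum is over the boundary divisors $D_c\cong\Md(p)\times\Md(q)$, the signs are those of the facets of $X(n)$, and $I$ vanishes on classes that are not of top degree. The morphisms in question are the ring homomorphisms $\cS\to R$. Integration over the cells is an example.

Let $\Pent(R)$ be the set of group-like series $\Phi\in\RR$ with
\[
 \Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{13}+t_{23},t_{34})
 =\Phi(t_{23},t_{34})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{12},t_{23})
\]
in the completed Drinfeld-Kohno algebra \cite{Drinfeld90}. A word $a=a_k\cdots a_1$ in $x,y$ is \emph{convergent} if $a_k=x$ and $a_1=y$. It then defines Kontsevich's form
\[
 \kappa_a=\kappa_{a_1}(t_1)\wedge\dots\wedge\kappa_{a_k}(t_k)\in H^k(\Md(k+2)),\qquad
 \kappa_x(t)=\frac{dt}{t},\quad\kappa_y(t)=\frac{dt}{t-1}.
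\]
Our main theorem is the following.

\begin{thmB}
Let $R$ be a commutative ring. For each homomorphism $\mu:\cS\to R$ there is a unique $\Phi\in\Pent(R)$ in which every convergent word $a$ has the coefficient $\mu(I(\kappa_a))$. The map $\mu\mapsto\Phi$ is a bijection. Thus $\cS\cong\mathcal O(\Pent)$ as graded rings.
\end{thmB}

Neither theorem uses motives or the Deligne-Drinfeld conjecture. Together with those, Theorem B identifies $\cS\otimes\Q$ with the algebra of motivic multiple zeta values.

We rely on several earlier ideas. The map $\pi$ occurs in \cite{Alm18} as a map of bimodules. That paper also introduces the plan of filtering by residues and contracting one face of a dissected polygon, and observes that integration gives a Maurer-Cartan element. The structure of the residue filtration is due, over $\Q$, to Alm and Petersen \cite{AlmPetersen17} and to Dupont and Vallette \cite{DupontVallette17}. Turchin \cite{Tourtchine01} found other small models for the Hochschild complex of $\BV$. The passage from that complex to braid algebras follows the strategy of Tamarkin \cite{Tamarkin02} and Willwacher \cite{Willwacher15}. Our lifts of associahedra combine Tamarkin's construction of chains from an associator \cite{Tamarkin03} with Brown's integration by successive primitives \cite{Brown09}. A result similar in spirit to Theorem B is Furusho's equivalence, in characteristic zero, between the pentagon equation and the confluence relations \cite{Furusho22}.

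Section 1 fixes conventions. Section 2 describes the cohomology of the moduli spaces over $\Z$ and constructs $\pi$. Section 3 proves Theorem A. Section 4 uses it to obtain vanishing results for braid algebras, and Section 5 proves Theorem B. Section 6 draws consequences and says what remains open.

\section{Notation and terminology}

Operads are nonsymmetric, coefficients are integers unless stated otherwise, and $R$ is a commutative ring. Chains are graded homologically. Tensors are paired by $\langle\alpha\otimes\beta,a\otimes b\rangle=\langle\alpha,a\rangle\langle\beta,b\rangle$, as for integrals over products.

An \emph{interval} is a nonempty subset $[i,j]$ of $[n]=\{1,\dots,n\}$. It is a \emph{chord} if it is neither a singleton nor $[n]$. Two intervals \emph{overlap} if they meet and neither contains the other. A set of intervals is \emph{nested} if no two members overlap. We write $n/I$ for $[n]$ with $I$ collapsed to a point $*$, and $\bar J$ for the image of $J$ in $n/I$.

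\subsection{Hochschild complexes}

Let $Q$ be a differential graded operad with an associative cycle $m\in Q_0(2)$. The cofaces $Q(n)\to Q(n+1)$ are
\[
 \partial_0=m\circ_2(-),\qquad\partial_i=(-)\circ_im\quad(1\leq i\leq n),\qquad\partial_{n+1}=m\circ_1(-),
\]
and $\partial=\sum(-1)^i\partial_i$. The \emph{Hochschild complex} $C(Q)$ is the total complex of the $Q(n)$, $n\geq1$, with $Q_k(n)$ in degree $n-k$. Its differential in degree $j$ is $D=d-(-1)^j\partial$.

All our operads have a grading by \emph{weight}. We write $C_w(Q)$ for the part of weight $w$, and $\HH(Q;R)$ for the product over $w$ of the cohomologies of $C_w(Q)\otimes R$. For homology operads the weight is the homological degree.

Set $P=H_*(\Md)$, where $\Md(1)$ is a point. The complex of \cite{Alm18} omits arity one and is shifted by two. Hence $H^i(\As,P\otimes R)=\HH^{i+2}(P;R)$ for $i\neq0$, and $H^0(\As,P\otimes R)=R\triangle\oplus\HH^2(P;R)$.

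\subsection{Connectivity}

Consider bounded below cochain complexes of finitely generated free abelian groups. Call such a complex \emph{$r$-connective} if its cohomology with coefficients in every field vanishes in degrees $<r$. It is then homotopy equivalent to a complex concentrated in degrees $\geq r$, so the same vanishing holds with arbitrary coefficients. The property is stable under extensions, and $r$ is additive under tensor products.

\subsection{Associahedra}

Put $z_1=0$, $z_{r+1}=t_r$, $z_n=1$ and $z_{n+1}=\infty$. The cell $X(n)$ is the closure of $0<t_1<\dots<t_{n-2}<1$, oriented by $dt_1\cdots dt_{n-2}$. The cellular chains of these cells form the operad $\As_\infty$, which is free on the classes $m_n=[X(n)]$, with
\[
 dm_n=\sum_c\epsilon_c\;m_p\circ_im_q,\qquad c=[i,i+q-1],\quad p+q=n+1.
\]
Here $c$ runs over the chords and $\epsilon_c=\pm1$. We have $dm_3=m_2\circ_2m_2-m_2\circ_1m_2$. For $n\geq4$ the terms with $p=2$ or $q=2$ add up to $\sum(-1)^i\partial_im_{n-1}$.

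\section{Preliminaries on moduli spaces}

Write $M_0(n)=M_{0,n+1}$. A chord $c=[i,j]$ defines the cross-ratio
\[
 u_c=\frac{(z_i-z_j)(z_{i-1}-z_{j+1})}{(z_{i-1}-z_j)(z_i-z_{j+1})},
\]
where factors containing $z_0$ or $z_{n+1}$ are omitted. We use the following facts from \cite[\S2]{Brown09}.

The variety $\Md(n)$ is smooth. The complement of $M_0(n)$ is a normal crossing divisor with smooth components $D_c$, and $u_c$ is a global equation of $D_c$. The intersection $D_\tau$ of the divisors in a set $\tau$ of chords is nonempty exactly when $\tau$ is nested. It is then a product of spaces $\Md$, one for each vertex of the corresponding planar tree, and the inclusions of these strata are the operad compositions. On $D_c=\Md(n/c)\times\Md(c)$, the function $u_b$ with $b\neq c$ restricts to $1$ if $b$ overlaps $c$, and otherwise to the corresponding cross-ratio on one of the factors. Finally, the maps that forget marked points extend to the spaces $\Md$.

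We identify $H^*(M_0(n))$ with the ring generated by the forms $\lambda_c=d\log u_c$, suppressing powers of $2\pi i$. It is torsion free.

\subsection{The residue filtration}

Let $F_r\subset H^*(M_0(n))$ be the $H^*(\Md(n))$-submodule generated by the products of at most $r$ forms $\lambda_c$. Write $\lambda_\tau=\prod_{c\in\tau}\lambda_c$, in a fixed order. The next lemma is an integral form of the results of \cite{AlmPetersen17,DupontVallette17}.

\begin{lem}\label{lem:leray}
The rule $\omega|_{D_\tau}\mapsto\lambda_\tau\,\omega$, for $\omega\in H^*(\Md(n))$, defines an isomorphism
\[
 \bigoplus_{\tau\ \mathrm{nested},\ \#\tau=r}H^*(D_\tau)\longrightarrow F_r/F_{r-1}.
\]
In particular $H^*(\Md(n))$ is a free abelian group, and it is the subring of $H^*(M_0(n))$ on which all residues along the $D_c$ vanish.
\end{lem}

\begin{proof}
The Leray spectral sequence of $M_0(n)\subset\Md(n)$ is multiplicative, with
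\[
 E_2^{p,r}=\bigoplus_{\#\tau=r}\lambda_\tau H^p(D_\tau).
\]
For each vertex of the tree of $\tau$, choose one marked point behind each adjacent edge and forget the others. Together these forgetful maps are a retraction $\Md(n)\to D_\tau$. So $H^*(\Md(n))\to H^*(D_\tau)$ is onto, and $E_2$ is generated as a ring by $E_2^{*,0}$ and the $\lambda_c$. These are permanent cycles. Hence the sequence degenerates, and the Leray filtration is $F$.

The case $r=0$ shows that $H^*(\Md(n))$ injects into $H^*(M_0(n))$. By the K\"unneth formula $H^*(D_\tau)$ then injects into the cohomology of the open stratum. A class in $F_r\setminus F_{r-1}$ therefore has a nonzero $r$-fold residue.
\end{proof}

\subsection{Framed configurations}

The operad $\BV$ is the homology of the framed little disks \cite{Getzler94}. The cohomology ring $B(n)=\BV(n)^\vee$ is the exterior algebra on classes $\omega_{ij}=\omega_{ji}$, $1\leq i\leq j\leq n$, modulo the Arnold relations among those with $i\neq j$. Here $\omega_{ij}=d\log(z_i-z_j)$ for $i\neq j$, and $\omega_{ii}$ is the class of the $i$th framing. The cocomposition $\circ_I^*:B(n)\to B(n/I)\otimes B(I)$ is the ring map that sends $\omega_{ij}$ to $\omega_{\bar\imath\bar\jmath}\otimes1$, plus $1\otimes\omega_{ij}$ if $i,j\in I$.

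For \emph{every} interval put
\[
 \lambda_{[i,j]}=\omega_{ij}+\omega_{i-1,j+1}-\omega_{i-1,j}-\omega_{i,j+1},
\]
omitting terms with an index $0$ or $n+1$. For chords this agrees with the previous definition. We have $\omega_{ij}=\sum_{J\ni i,j}\lambda_J$, so the $\lambda_J$ are a basis of $B^1(n)$. In this basis
\begin{equation}\label{eq:cocomp}
 \circ_I^*\lambda_J=\begin{cases}
 \lambda_{\{*\}}\otimes1+1\otimes\lambda_I& J=I,\\
 1\otimes\lambda_J& J\subsetneq I,\\
 0& J\text{ overlaps }I,\\
 \lambda_{\bar J}\otimes1&\text{otherwise}.
 \end{cases}
\end{equation}
For $n\geq2$, dividing configurations by the affine group gives
\begin{equation}\label{eq:split}
 B(n)=H^*(M_0(n))\otimes\Lambda[\lambda_{\{1\}},\dots,\lambda_{\{n\}},\lambda_{[n]}].
\end{equation}

\begin{lem}\label{lem:pi}
The inclusion $H^*(\Md)\subset B$ is a morphism of cooperads. Its transpose is a surjective morphism of operads $\pi:\BV\to P$.
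\end{lem}

\begin{proof}
If $I$ is a singleton or $[n]$, compatibility with $\circ_I^*$ is immediate from \eqref{eq:cocomp}. Let $I=c$ be a chord. A punctured tubular neighbourhood of the open stratum of $D_c$ is homotopy equivalent to the product of that stratum with a circle, and $\lambda_c$ is the class $\theta$ of the circle. Compare the restrictions of the $u_b$ with \eqref{eq:cocomp}. On $H^*(M_0(n))$, the map $\circ_c^*$ is restriction to this neighbourhood followed by $\theta\mapsto\lambda_{\{*\}}\otimes1+1\otimes\lambda_c$. A class from $\Md(n)$ has no $\theta$-component, so it is sent to its restriction to $D_c$.

The transpose is onto because $B(n)/H^*(\Md(n))$ is free, by Lemma \ref{lem:leray} and \eqref{eq:split}.
\end{proof}

\subsection{Kontsevich forms}

In arity $n$ we have
\[
 \kappa_x(t_r)=\omega_{1,r+1}-\omega_{1n},\qquad\kappa_y(t_r)=\omega_{r+1,n}-\omega_{1n}.
\]
In particular $\kappa_y(t_1)=\lambda_{[2,n]}$ and $\kappa_x(t_{n-2})=\lambda_{[1,n-1]}$. A convergent $\kappa_a$ contains both of these factors. The first vanishes on the divisors $D_{[1,i]}$ and the second on the divisors $D_{[i,n]}$, and no factor has a pole along any other $D_c$. So $\kappa_a\in H^*(\Md)$, as asserted in the introduction.

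\section{Hochschild cohomology in all degrees}

We prove Theorem A by showing that the dual of $C(\ker\pi)$ is acyclic. This dual is the sum of the groups $B(n)/H^*(\Md(n))$, with differential $\sum(-1)^id_i$, where $d_i:B(n)\to B(n-1)$ is the transpose of $\partial_i$.

\subsection{The graded pieces}

The $d_i$ are ring maps that preserve $H^*(\Md)$. By \eqref{eq:cocomp} they act on generators as follows.
\begin{itemize}
\item For $0<i<n$, the map $d_i$ kills $\lambda_J$ if $J$ contains exactly one of $i$ and $i+1$. Otherwise it merges these two points.
\item The map $d_0$ kills $\lambda_J$ if $1\in J$, and otherwise deletes the point $1$. The map $d_n$ does the same with the point $n$.
\end{itemize}
Let $F_rB(n)$ be the $H^*(\Md(n))$-submodule generated by the products of at most $r$ classes $\lambda_J$, where $J$ is now any interval. This filtration is preserved by the $d_i$, and $F_0B=H^*(\Md)$.

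A nested set $\tau$ of intervals defines a planar tree with leaves $1,\dots,n$, one vertex for each member of $\tau$, and an additional root vertex. Let $|v|$ be the number of inputs of a vertex $v$; it may be $1$. Lemma \ref{lem:leray} and \eqref{eq:split} give
\begin{equation}\label{eq:gr}
 F_rB(n)/F_{r-1}B(n)=\bigoplus_{\tau\ \mathrm{nested},\ \#\tau=r}\lambda_\tau\bigotimes_vH^*(\Md(|v|)).
\end{equation}
On the summand of $\tau$, a face $d_i$ with $0<i<n$ vanishes unless $i$ and $i+1$ are leaves of the same vertex. In that case it acts by the corresponding face on the factor of that vertex. The face $d_0$ vanishes unless $1$ is a leaf of the root vertex, and similarly for $d_n$.

\subsection{Contracting a top vertex}

\begin{lem}\label{lem:inner}
The complex $K=\bigoplus_{k\geq1}H^*(\Md(k))$, with differential $\sum_{j=1}^{k-1}(-1)^jd_j$ in arity $k$, is contractible.
\end{lem}

\begin{proof}
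Let $h:H^*(\Md(k))\to H^*(\Md(k+1))$ be pullback along the map that forgets the first point. Then $d_1h=\id$, and $d_jh=hd_{j-1}$ for $2\leq j\leq k$. So $-h$ is a contracting homotopy.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix $r\geq1$. The \emph{skeleton} of $\tau$ is the planar tree obtained by deleting all leaves. The faces preserve skeletons, so the complex \eqref{eq:gr} is a direct sum over skeletons. We order the factors of $\lambda_\tau$ by an ordering of the vertices of the skeleton.

Fix a skeleton. Since $r\geq1$, we can choose a vertex $v$, different from the root, with no vertex above it. Its inputs are $k\geq1$ consecutive leaves. Every $k\geq1$ occurs, whatever the arrangement of the other leaves.

Filter by the number of leaves not attached to $v$. The only faces that survive in the associated graded are the $k-1$ faces that merge two leaves of $v$. Up to a global sign on each summand, the associated graded is therefore a sum of tensor products of $K$ with free abelian groups. It is acyclic by Lemma \ref{lem:inner}.

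Both filtrations are bounded below and exhaustive, so $B/F_0B$ is acyclic. In each weight it is a complex of finitely generated free abelian groups, hence contractible. Thus $C_w(\ker\pi)\otimes R$ is acyclic for all $w$ and $R$.
\end{proof}

Since $\pi$ is a morphism of operads, the quasi-isomorphism respects the cup product and the Gerstenhaber bracket.

\subsection{The role of the framings}

The argument needs the term $k=1$ of $K$, which comes from the framings. Indeed Theorem A is false with $H_*(M_0)$ in place of $\BV$. In the notation of the next section, $\delta_{\{1,2\}}-\delta_{\{2,3\}}\in H_1(M_0(3))$ is a nontrivial cocycle, whereas $H_1(\Md)=0$. This weight one class is overlooked in the comparison of $H_*(M_0)$ with $H_*(\Md)$ in \cite{Alm18}. We use none of the intermediate results of that paper. Its main theorem is recovered in Corollary \ref{cor:linear}.

\section{Braid algebras}

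Let $U(n)$ be the quadratic dual of $B(n)$. It is the enveloping algebra of the Drinfeld-Kohno Lie ring on $t_{ij}$, $i<j$, with central generators $t_{ii}$ adjoined. Generators have weight one and are primitive for the coproduct $\Delta$. The basis dual to the $\lambda_J$ is
\[
 \delta_J=\sum_{i\leq j,\ i,j\in J}t_{ij}.
\]
Put $s_i=\delta_{\{i\}}$ and $s_0=\delta_{[n]}$. Let $U^\circ(n)$ be the subalgebra generated by the $\delta_c$ for chords $c$. By \eqref{eq:split}, $U(n)=U^\circ(n)[s_0,\dots,s_n]$ for $n\geq2$, with the $s_i$ central. In particular
\[
 U(2)=\Z[s_0,s_1,s_2],\qquad U^\circ(3)=\Z\langle x,y\rangle,\qquad x=\delta_{\{1,2\}},\quad y=\delta_{\{2,3\}}.
\]

The transpose of \eqref{eq:cocomp} makes $U$ an operad of Hopf algebras. The composition $U(n/I)\otimes U(I)\to U(n)$ replaces an interval of $n/I$ by its preimage and leaves an interval of $I$ unchanged. Forgetting the $i$th input defines codegeneracies $\sigma_i$, with $\sigma_i\delta_J=\delta_{J\setminus i}$ and $\delta_\emptyset=0$. Thus $U$, like $\BV$, is cosimplicial, with nothing of positive weight in arity zero.

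\subsection{The Koszul operad}

Set $E(n)=\BV(n)\otimes U(n)$, with $U$ in homological degree zero, and
\[
 d(\xi\otimes u)=\sum_J\iota_J\xi\otimes\delta_Ju,
\]
where $\iota_J$ is the transpose of left multiplication by $\lambda_J$. This is the Koszul complex of $B(n)$. The ring $B(n)$ has the usual quadratic monomial basis over $\Z$, so it is Koszul over every field \cite{Priddy70}. Consequently $U(n)$ is a free abelian group, and \emph{$E(n)$ is contractible in every positive weight}.

The maps $\circ_I^*$ are ring maps, so $E$ is a differential graded operad. The right action of $U$ on $E$ is compatible with $d$ and with compositions. Its degree zero part is $E_0=U$, and an element of degree $k$ has weight at least $k$. The augmentation of $U$, followed by $\pi$, is a morphism of operads $\varepsilon:E\to P$.

For $w\geq1$ let $N_w$ be the kernel of the surjection $\varepsilon:C_w(E/E_0)\to C_w(P)$.

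\begin{prop}\label{prop:conn}
For $w\geq1$, the complex $C_w(U)$ is $3$-connective and $N_w$ is $5$-connective.
\end{prop}

\begin{proof}
For $k\geq1$ the complex $C_k(P)$ lies in degrees $\geq2$, because $P_k(n)=0$ for $n<k+2$. By Theorem A, $C_k(\BV)$ is $2$-connective.

We use induction on $w$. Filter $N_w$ by homological degree. The top piece is $C_w(\ker\pi)$, which is acyclic. The other pieces are the complexes of the cosimplicial groups $\BV_k\otimes U_{w-k}$ for $1\leq k<w$, where the subscripts are weights. By the Eilenberg-Zilber theorem these are homotopy equivalent to $C_k(\BV)\otimes C_{w-k}(U)$, which is $5$-connective by induction. So $N_w$ is $5$-connective.

It follows that $C_w(E/E_0)$ is $2$-connective. Since $C_w(E)$ is acyclic, $C_w(U)=C_w(E_0)$ is $3$-connective.
\end{proof}

\subsection{Removing the central variables}

For $\beta=\beta(s_0,s_1,s_2)\in U(2)$ we have
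\begin{equation}\label{eq:dbeta}
 \partial\beta=\beta(y,s_2,s_3)-\beta(s_0,x,s_3)+\beta(s_0,s_1,y)-\beta(x,s_1,s_2).
\end{equation}

\begin{lem}\label{lem:central}
Let $\psi\in U(3)\otimes R$ have weight $w\geq1$, and suppose $\partial\psi\in U^\circ(4)\otimes R$. Then, after adding a coboundary $\partial\beta$, we have $\psi\in R\langle x,y\rangle$ and $\psi(x,0)=0$.
\end{lem}

\begin{proof}
The cofaces map $U^\circ(3)$ into $U^\circ(4)$. They send $(s_0,s_1,s_2,s_3)$ to
\begin{align*}
 \partial_0&:(\delta_{[2,4]},s_2,s_3,s_4), & \partial_1&:(s_0,\delta_{[1,2]},s_3,s_4), & \partial_2&:(s_0,s_1,\delta_{[2,3]},s_4),\\
 \partial_3&:(s_0,s_1,s_2,\delta_{[3,4]}), & \partial_4&:(\delta_{[1,3]},s_1,s_2,s_3).
\end{align*}
At each of the following steps, $\psi_i$ is the part of the current $\psi$ that is divisible by $s_i$. We use that $\partial\psi$ has no part divisible by $s_i$.

For $s_1$ this gives $(\partial_2-\partial_3+\partial_4)\psi_1=0$. Applying $\sigma_2$ yields $\psi_1=(\partial_2-\partial_3)\beta$ with $\beta=\sigma_2\psi_1$. By \eqref{eq:dbeta}, $\psi-\partial\beta$ does not involve $s_1$. Replace $\psi$ by it.

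For $s_2$ we now get $(\partial_3-\partial_4)\psi_2=0$. Hence $\psi_2=\partial_3\beta$ with $\beta=\sigma_3\psi_2$, and this $\beta$ does not involve $s_1$. So $\psi+\partial\beta$ involves neither $s_1$ nor $s_2$. Replace $\psi$ by it.

For $s_3$ we get $\partial_4\psi_3=0$, so $\psi_3=0$.

For $s_0$ we get $(\partial_1-\partial_2+\partial_3)\psi_0=0$. Here $\beta=\sigma_1\psi_0$ involves only $s_0$ and $s_1$, and applying $\sigma_1$ yields $\psi_0=\beta(s_0,x)-\beta(s_0,s_1)$. As $\psi_0$ does not involve $s_1$, neither does $\beta$. So $\psi_0=0$.

Finally, remove the term $x^w$ with a multiple of $\partial(s_0^w)=y^w-x^w$.
\end{proof}

\section{Proof of the main theorem}

In this section $U$ and $E$ are tensored with $R$ and completed by weight. We view a homomorphism $\mu:\cS\to R$ as an operad morphism $\As_\infty\to P\otimes R$, given by elements $\mu_n\in P_{n-2}(n)\otimes R$ of weight $n-2$.

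\subsection{Normalised solutions}

A \emph{solution} is an element $\Phi\in U(3)$ with constant term $1$ such that
\begin{equation}\label{eq:pent}
 \partial_3\Phi\cdot\partial_1\Phi=\partial_0\Phi\cdot\partial_2\Phi\cdot\partial_4\Phi .
\end{equation}
It is \emph{normalised} if $\Phi\in\RR$ and $\Phi(x,0)=1$. In that case also $\Phi(0,y)=1$. Indeed, the abelian representation that sends $\delta_{\{2,3\}}$ to a variable $z$ and all other $\delta_J$ to zero turns \eqref{eq:pent} into $1=\Phi(z,0)\Phi(0,z)$.

\begin{lem}\label{lem:grouplike}
The normalised solutions are exactly the elements of $\Pent(R)$. Each is determined by its coefficients of convergent words.
\end{lem}

\begin{proof}
We first show that a normalised solution is group-like. Otherwise let $\Theta\neq0$ be the lowest weight term of $\Delta\Phi-\Phi\otimes\Phi$. By the counit axiom it has positive weight in both tensor factors. Both $\Delta\Phi$ and $\Phi\otimes\Phi$ satisfy \eqref{eq:pent} in the cosimplicial algebra $U\otimes U$, so $\partial\Theta=0$. For $a,b\geq1$ the complex of $U_a\otimes U_b$ is $6$-connective, by Proposition \ref{prop:conn} and Eilenberg-Zilber. Hence $\Theta=\partial\beta$ with $\beta\in U(2)\otimes U(2)$.

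Set all central variables equal to zero in this identity. By \eqref{eq:dbeta}, $\Theta$ is a polynomial in $x\otimes1$ and $1\otimes x$ plus a polynomial in $y\otimes1$ and $1\otimes y$. But $\Theta$ vanishes for $y=0$ and for $x=0$, since $\Phi(x,0)=\Phi(0,y)=1$. So $\Theta=0$, a contradiction.

An element of $\Pent(R)$ also satisfies $\Phi(x,0)=\Phi(0,y)=1$. To see this, set all $t_{ij}$ equal to zero except $t_{12}$, respectively $t_{34}$.

Now let $\Phi$ be any group-like series with $\Phi(x,0)=\Phi(0,y)=1$. For central $a,b$ we have
\[
 \Phi(x+a,y+b)=\Phi(x,y)\,\Phi(a,0)\,\Phi(0,b)=\Phi(x,y).
\]
So $\Phi(x,y)=\Phi(t_{12},t_{23})$ in $U(3)$, and \eqref{eq:pent} is Drinfeld's equation. This proves the first claim.

The coefficient functional of $\Phi$ kills all shuffle products with $y^r$ or $x^r$, $r\geq1$. If $u$ begins with $x$, the shuffle of $y^r$ and $u$ is $y^ru$ plus words with fewer initial $y$'s. If $u$ also ends with $y$, the shuffle of $u$ and $x^r$ is $ux^r$ plus words that begin with $x$ and have fewer final $x$'s. By induction, every coefficient of positive weight is an integral combination of coefficients of convergent words.
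\end{proof}

We claim no priority for the automatic group-likeness in characteristic zero.

\subsection{Lifts of associahedra}

Let $\Phi$ be a solution. Mac Lane's coherence theorem \cite{MacLane63} gives unique units $g(T',T)\in U(n)$, for pairs of planar binary trees, such that
\begin{gather*}
 g(T'',T')\,g(T',T)=g(T'',T),\qquad g(T'\circ_iS',T\circ_iS)=g(T',T)\circ_ig(S',S),\\
 g\bigl(1(23),(12)3\bigr)=\Phi .
\end{gather*}
The same holds modulo any given weight. Let $\ell_n=(\cdots((12)3)\cdots n)$, and put $g_c=g(\ell_p\circ_i\ell_q,\ell_n)$ for a chord $c=[i,i+q-1]$.

A \emph{lift} of $\Phi$ is a sequence $e_n\in E_{n-2}(n)$, $n\geq2$, with $e_2=1$ and
\begin{equation}\label{eq:lift}
 de_n=\sum_c\epsilon_c\,(e_p\circ_ie_q)\,g_c .
\end{equation}
For $n=3$ this says $de_3=\Phi-1$. Since $\varepsilon(g_c)=1$, the elements $\varepsilon(e_n)$ define a morphism $\varepsilon(e):\As_\infty\to P\otimes R$.

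\begin{lem}\label{lem:liftexists}
Every solution has a lift.
\end{lem}

\begin{proof}
Suppose \eqref{eq:lift} holds in arities $<n$. For a proper face $\tau$ of $X(n)$, let $e(\tau)$ be the composite of the $e_k$ along its tree, and $\ell(\tau)$ the composite of the $\ell_k$. The Leibniz rule and the properties of $g$ give
\[
 de(\tau)=\sum_{\tau'}[\tau:\tau']\;e(\tau')\,g(\ell(\tau'),\ell(\tau)),
\]
where $[\tau:\tau']$ is the incidence number. In the differential of the right hand side of \eqref{eq:lift}, each face $\tau'$ of codimension two therefore contributes the element $e(\tau')g(\ell(\tau'),\ell_n)$ twice, with opposite signs. So the right hand side is a cycle. It has positive weight, hence it is a boundary $de_n$.
\end{proof}

\subsection{Evaluation on Kontsevich forms}

\begin{prop}\label{prop:kont}
Let $e$ be a lift of a normalised solution $\Phi$, and let $a$ be a convergent word of length $k$. Then $\langle\kappa_a,\varepsilon(e_{k+2})\rangle$ is the coefficient of $a$ in $\Phi$.
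\end{prop}

\begin{proof}
For $n\geq3$ let $\rho:U(n)\to\RR$ be the algebra map dual to the inclusion of the forms $\kappa_x(t_1)$ and $\kappa_y(t_1)$. It sends $\delta_{[1,i]}$ to $x$ for $2\leq i<n$, sends $\delta_{[2,n]}$ to $y$, and kills the other $\delta_J$. For a form $\omega$ and a word $u$, let $\langle\omega\,|\,u\rangle$ be the functional on $E(n)$ that sends $\xi\otimes f$ to $\langle\omega,\xi\rangle$ times the coefficient of $u$ in $\rho(f)$. For a letter $b$, the definition of $d$ gives
\[
 \langle\omega\,|\,bu\rangle\circ d=\langle\kappa_b(t_1)\wedge\omega\,|\,u\rangle .
\]
For $0\leq j<k$ and $n=k-j+2$, put
\[
 \gamma_j=\bigl\langle\kappa_{a_{j+1}}(t_1)\wedge\dots\wedge\kappa_{a_k}(t_{n-2})\,\big|\,a_j\cdots a_1\bigr\rangle(e_n).
\]
Then $\gamma_0=\langle\kappa_a,\varepsilon(e_{k+2})\rangle$. Moreover $\gamma_j=\langle\omega\,|\,u\rangle(de_n)$, where
\[
 \omega=\kappa_{a_{j+2}}(t_2)\wedge\dots\wedge\kappa_{a_k}(t_{n-2}),\qquad u=a_{j+1}\cdots a_1 .
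\]
For $j=k-1$ we have $de_3=\Phi-1$, so $\gamma_{k-1}$ is the coefficient of $a$ in $\Phi$. For $j<k-1$ we expand $de_n$ by \eqref{eq:lift} and consider each chord $c$.

If $c=[1,i]$, then $g_c=1$. The image of $U(n/c)\otimes U(c)$ is generated by the $\delta_J$ with $J$ not overlapping $c$, so $\rho$ maps it to series in $x$ alone. Since $u$ contains $a_1=y$, the term vanishes.

If $c=[i,n]$, then $\circ_c^*$ kills the factor $\kappa_x(t_{n-2})=\lambda_{[1,n-1]}$ of $\omega$. The term vanishes.

If $c\subset[2,n-1]$, then $\circ_c^*\omega\in B(n/c)\otimes1$. The term vanishes unless $e_q$ has degree zero, that is, unless $c=\{r+1,r+2\}$. For $r\geq2$, the form $\circ_c^*\omega$ contains two factors $\kappa(t_r)$ in the same variable, so it is zero.

This leaves $c=\{2,3\}$. Here $\epsilon_c=1$ and $g_c=\Phi(\delta_{\{1,2\}},\delta_{\{2,3\}})$, so $\rho(g_c)=\Phi(x,0)=1$. Also $\rho\,\partial_2=\rho$. The term is therefore $\gamma_{j+1}$, and we conclude that $\gamma_0=\gamma_{k-1}$.
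\end{proof}

\subsection{Every morphism comes from a lift}

\begin{prop}\label{prop:surj}
Every $\mu$ equals $\varepsilon(e)$ for a lift $e$ of a normalised solution. The part of $e$ of weight $\leq w$ can be chosen to depend only on $\mu_2,\dots,\mu_{w+2}$.
\end{prop}

\begin{proof}
We construct $e$ by induction on the weight, always with $\Phi=1+de_3$. In weight zero take $e_2=1$. Let $w\geq1$, and assume that in weights $<w$ the series $\Phi$ is a normalised solution, \eqref{eq:lift} holds, and $\varepsilon(e)=\mu$. Then $g$ is defined modulo weight $\geq w$.

\emph{Step 1: the equations for $n\geq4$.} Choose the weight $w$ parts of the $e_n$, $n\geq3$, in any way such that $\varepsilon(e)=\mu$ in weight $w$. For $n\geq4$ let $o_n\in E_{n-3}(n)$ be the weight $w$ part of
\[
 de_n-\sum_c\epsilon_c\,(e_p\circ_ie_q)\,g_c .
\]
This is well defined, since each $g_c$ multiplies an element of positive degree, hence of positive weight. Put $o_2=o_3=0$.

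For $n\geq5$, compute $do_n$ as in Lemma \ref{lem:liftexists}. The faces of codimension two have positive degree, so again $g$ is needed only modulo weight $\geq w$, and their contributions cancel. What remains are the terms $o_p\circ_ie_q$ and $e_p\circ_io_q$. These have weight $>w$ unless the factor $e$ is $e_2$. Hence $do_n=-\partial o_{n-1}$.

So $o$ is a cocycle of degree three in $C_w(E/E_0)\otimes R$. We have $\varepsilon(o)=0$, because $\mu$ is a morphism. By Proposition \ref{prop:conn}, $o=Db$ for some $b\in N_w\otimes R$ of degree two. Replacing $e$ by $e-b$ changes $o$ by $-Db$ and does not change $\varepsilon(e)$. Now \eqref{eq:lift} holds in weight $w$ for all $n$.

\emph{Step 2: the pentagon.} Apply $d$ to the equation for $n=4$. In weights $\leq w$ we obtain
\begin{align*}
 0={}&(\partial_4\Phi-1)+(\partial_2\Phi-1)\,\partial_4\Phi+(\partial_0\Phi-1)\,\partial_2\Phi\,\partial_4\Phi\\
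 &-(\partial_1\Phi-1)-(\partial_3\Phi-1)\,\partial_1\Phi .
\end{align*}
This sum telescopes to \eqref{eq:pent}.

\emph{Step 3: normalisation.} The terms of $\Phi$ of weight $<w$ lie in $R\langle x,y\rangle$. So \eqref{eq:pent} shows that the term $\Phi_w$ of weight $w$ satisfies $\partial\Phi_w\in U^\circ(4)\otimes R$. Lemma \ref{lem:central} gives $\beta\in U(2)$ of weight $w$ such that $\Phi+\partial\beta$ is normalised in weight $w$.

Write $\beta=dh$ with $h\in E_1(2)$, and add $\partial h$ to $e_3$. This adds $\partial\beta$ to $\Phi$. Since $\partial^2=0$, the equations \eqref{eq:lift} and \eqref{eq:pent} still hold in weight $w$. Since $P_1(2)=0$, the morphism $\varepsilon(e)$ is unchanged. This completes the induction, and the step used only $\mu_2,\dots,\mu_{w+2}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem B]
Given $\mu$, Propositions \ref{prop:surj} and \ref{prop:kont} produce a normalised solution $\Phi$ with the prescribed coefficients. By Lemma \ref{lem:grouplike} it lies in $\Pent(R)$ and is the only such element. The map $\mu\mapsto\Phi$ is onto by Lemma \ref{lem:liftexists} and Proposition \ref{prop:kont}.

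Suppose that $\mu$ and $\mu'$ have the same image $\Phi$ and agree in weights $<w$. By Proposition \ref{prop:surj} they come from lifts $e$ and $e'$ of $\Phi$ that agree in weights $<w$. By \eqref{eq:lift}, the weight $w$ part of $e-e'$ is a cocycle of degree two in $C_w(E)\otimes R$. That complex is acyclic, so $\mu_{w+2}-\mu'_{w+2}$ is a coboundary in $C_w(P)\otimes R$. But $C_w(P)$ vanishes in degree one. Hence $\mu$ and $\mu'$ agree in weight $w$, and by induction they are equal.

The bijection is natural in $R$. So it is induced by a ring isomorphism $\mathcal O(\Pent)\to\cS$, which sends the coefficient of $a$ to $I(\kappa_a)$.
\end{proof}

\section{Context and consequences}

\subsection{Degree zero over any ring}

The cocycles of degree two in $C(P)\otimes R$ are the first order deformations of the morphism $\As_\infty\to\As\to P\otimes R$, and there are no coboundaries of positive weight in that degree. Theorem B for the dual numbers over $R$ therefore gives:

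\begin{cor}\label{cor:linear}
$H^0(\As,H_*(\Md;R))$ is the direct sum of $R\triangle$ and the module of primitive series in $\RR$ that satisfy the linearised pentagon equation.
\end{cor}

For $R=\Q$ this module is $\Q[x,y]\oplus\grt$, where $[x,y]$ is the Lie bracket, by Furusho's theorem \cite{Furusho10}. This is Alm's result.

In positive characteristic there are new classes. By Theorem B and the proof of Lemma \ref{lem:grouplike}, the group $\cS_k$ of weight $k\geq1$ is spanned by the $I(\kappa_a)$. Its image under integration is thus the $\Z$-span of the multiple zeta values of weight $k$. For $k=4$ this span is $\Z\cdot\pi^4/360$, while the products give only the multiples of $\zeta(2)^2=\pi^4/36$. So the indecomposables of $\cS$ in weight four surject onto $\Z/10$. Hence $H^0$ is nonzero in weight four over $\mathbb F_2$ and $\mathbb F_5$, although it vanishes there over $\Q$.

\subsection{Higher degrees}

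Turchin identified $\HH(\BV;R)$, up to regrading and the unit, with the first term of Vassiliev's spectral sequence for long knots in a Euclidean space of even dimension; see \cite[\S5]{Tourtchine01} and \cite{Turchin06}. By Theorem A, Brown's moduli spaces compute this term over every ring.

Over $\Q$ there is a description by graphs. Let $\HGC_{1,2}$ be the complex of connected hairy graphs of \cite{TurchinWillwacher18}. Give a graph with $h$ hairs, $V$ internal vertices and $L$ edges, hairs included, the degree $h+2V-L$ and the weight $L-V$. We use two known results.
\begin{itemize}
\item $\Q\oplus\HH(\Ger;\Q)$ is the completed graded symmetric algebra on the cohomology of $\HGC_{1,2}$; see \cite[Theorem 8.2]{Turchin10} and \cite{TurchinWillwacher18}. Its weight one part is spanned by the bracket of $\Ger$, which is an odd generator.
\item $\Q\oplus\HH(\BV;\Q)$ is the quotient of that algebra by the bracket \cite{Tourtchine01,Turchin06}.
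\end{itemize}

\begin{cor}
As a vector space graded by degree and weight, $\Q\oplus\HH(P;\Q)$ is the completed graded symmetric algebra on the part of $H(\HGC_{1,2})$ of weight $\geq2$.
\end{cor}

The tripod is a nonzero class of degree two, and the two-loop graph with two hairs is a nonzero class of degree three \cite{TurchinWillwacher18}. Their products show that $H^i(\As,H_*(\Md;\Q))\neq0$ for every $i\geq0$.

\subsection{Motivic multiple zeta values}

Let $\Zm$ be the algebra of motivic multiple zeta values. It is generated by the coefficients of the motivic Drinfeld associator, which is an element of $\Pent(\Zm)$. Theorem B turns this element into a graded surjection $\cS\otimes\Q\to\Zm$. The composite with the period map is integration over the cells, since the two agree on the generators $I(\kappa_a)$.

\begin{cor}
The map $\cS\otimes\Q\to\Zm$ is an isomorphism. Thus every motivic polynomial relation between the integrals $\int_{X(n)}\omega$, for $\omega\in H^{n-2}(\Md(n);\Q)$, follows from the Stokes relations.
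\end{cor}

\begin{proof}
By \cite{Brown12}, $\Zm$ is a polynomial algebra. Its indecomposables are dual to the sum of a line in weight two and a free Lie algebra on generators of weights $3,5,7,\dots$. By Corollary \ref{cor:linear} and the Deligne-Drinfeld theorem \cite{OpenAI26,Willwacher26}, the indecomposables of $\cS\otimes\Q$ have the same dimensions in every weight. So the dimension of $\cS\otimes\Q$ in each weight is at most that of $\Zm$, and the surjection is bijective.
\end{proof}

Only the linearised form of Theorem B enters the dimension count, so this corollary can also be reached from \cite{Alm18} and \cite{OpenAI26}.

\subsection{What remains open}

Our results reduce the higher rational cohomology to hairy graph cohomology, but do not compute the latter. We also do not determine the torsion of $\cS$.

Brown, Carr and Schneps \cite{BCS10} conjectured that a different family, the dihedral and product map relations, presents the algebra of periods of the spaces $\Md$. Those relations are motivic. By the last corollary, the motivic form of their conjecture is equivalent to the statement that their relations imply the Stokes relations over $\Q$. We have not been able to prove this.

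\end{document}
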